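\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\brec}{\beta_{\rm rec}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\diag}{diag}

\title{On sampling diluted spin-glasses up to the reconstruction threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Glauber dynamics for the 2-spin model on $G(n,d/n)$, with Gaussian or $\pm1$ couplings. It is conjectured to mix rapidly below the reconstruction threshold $\brec(d)\sim1/\sqrt d$. Efthymiou and Zampetakis obtained mixing time $n^{1+O(1/\sqrt d)}$ for large $d$ and $\beta\le1/(4\sqrt d)$.

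At zero field we reach the threshold. For every $d>1$ and every $\beta<\brec(d)$, the dynamics converges in $n^{1+o(1)}$ steps from any prescribed configuration. For $\beta\le(1-\varepsilon)\brec(d)$ and $d\ge d_0(\varepsilon)$, it does so from the worst configuration. For $\beta\le(1/2-\varepsilon)/\sqrt d$ and large $d$, the worst-case bound holds for all external fields at once.

The analysis identifies the correlation matrices along a localisation process with inverses of the Bethe Hessian, and shows that this Hessian stays positive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Diluted spin-glasses combine a random geometry with random, frustrated interactions. They are a basic test of whether a local Markov chain stays efficient until a phase transition occurs.

Let $G=(V,E)$ be an instance of $G(n,d/n)$, with $d>1$ fixed. Let $\{\gamma_e\}$ be i.i.d.\ standard Gaussians (the \emph{2-spin model}) or uniform signs (the \emph{Viana--Bray model}). All our results hold for both. With $J_e=\beta\gamma_e$, the Gibbs distribution with field $h$ is
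\[
\mu(\sigma)\propto\exp\Big(\sum\nolimits_{uv\in E}J_{uv}\sigma_u\sigma_v+\langle h,\sigma\rangle\Big),\qquad\sigma\in\{\pm1\}^V .
\]
A step of \emph{Glauber dynamics} resamples the spin of a uniformly random vertex given all the others. Write $P$ for its transition matrix and $T_{\rm mix}$ for its mixing time from the worst start. Put
\[
\kappa=d\cdot\E\tanh^2(\beta\gamma).
\]
The \emph{reconstruction threshold} $\brec(d)$ is the value of $\beta$ at which $\kappa=1$. It satisfies $\sqrt d\,\brec(d)\to1$. A folklore conjecture, recorded in \cite{EZ26}, predicts fast mixing for all $\beta<\brec(d)$.

Our first result covers this whole range, for every degree.

\begin{theorem}\label{thm:A}
Let $d>1$, $0<\beta<\brec(d)$, $h=0$ and $\xi>0$. With probability $1-o(1)$ over the instances of $\mu$, all but $o(2^n)$ configurations $x$ satisfy
\[
\|P^t(x,\cdot)-\mu\|_{\rm TV}=o(1)\qquad\text{for all }t\ge n^{1+\xi}.
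\]
For any $x$ chosen independently of the instance, the same bound holds with probability $1-o(1)$.
\end{theorem}

For large degree, the start may also be chosen by an adversary who sees the instance.

\begin{theorem}\label{thm:B}
For every $\varepsilon>0$ there is $d_0$ such that the following is true for $d\ge d_0$, $0<\beta\le(1-\varepsilon)/\sqrt d$ and $h=0$. With probability $1-o(1)$, we have $T_{\rm mix}\le n^{1+o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:C}
For every $\varepsilon>0$ there is $d_0$ such that the following is true for $d\ge d_0$ and $0<\beta\le(1/2-\varepsilon)/\sqrt d$. With probability $1-o(1)$, we have $T_{\rm mix}\le n^{1+o(1)}$ simultaneously for all $h\in\mathbb R^V$.
\end{theorem}

At zero field, Theorem~\ref{thm:B} removes the factor $4$ between the previous bound and $\brec$, which \cite{EZ26} poses as an open problem. One part of the zero-field conjecture is \emph{not} proved here: the worst start, for fixed $d$, all the way to $\brec(d)$. Our argument reduces it to the static condition (U) of Section~\ref{sec:mix}.

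\subsubsection*{Related Work:}
The closest result is that of Efthymiou and Zampetakis \cite{EZ26}. It gives $T_{\rm mix}\le n^{1+C/\sqrt d}$ for large $d$, any field, and $\beta\le1/(4\sqrt d)$.\footnote{Their theorem is phrased with $\kappa\le1/4$, which corresponds to $\beta\approx1/(2\sqrt d)$. We quote the range given in their abstract and discussion.} It builds on Liu, Mohanty, Rajaraman and Wu \cite{LMRW}, who treat $\pm1$ couplings for $\beta<0.18/\sqrt d$. On random regular graphs, Anari, Koehler and Vuong \cite{AKV} reach the constant $0.295$.

More is known for the Sherrington--Kirkpatrick (SK) model, whose threshold is $\beta=1$. Wang \cite{Wang} proved rapid mixing for $\beta<1/2$ and all fields, and Boban, Li and Oveis Gharan \cite{BLO} went slightly past $1/2$. At zero field, a spectral gap for all $\beta<1$ is obtained in \cite{OAI}, and sampling algorithms for that range in \cite{LSS,HLY,DHMR}. For the antiferromagnetic Ising model on random regular graphs, zero-freeness and approximate counting have reached the analogous threshold; see \cite{CWZ} and also \cite{BHLLR}. We use none of these results.

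\subsection*{Notation}
Paths are self-avoiding, $B_R(v)$ is the ball of radius $R$, and $|x|$ is the Euclidean norm. We write w.h.p.\ for ``with probability $1-o(1)$''. Constants may depend on $d$ and $\beta$. A constant is \emph{degree-free} if it depends on them only through upper bounds $\kappa\le\kappa_0<1$ and $d\beta^2\le b_0$.

\section{Approach}

We reveal the spins of a sample in random order. This process conserves variance and entropy as long as the conditional correlation matrices have bounded norm \cite{ALO,CLV,CE}. We ask for such a bound only outside an event of exponentially small probability, which we estimate in a planted model. This is the strategy of Huang, Mohanty, Rajaraman and Wu \cite{HMRW} for mean-field models. The task is to bound the correlation matrix on a sparse graph.

\subsection*{Contribution 1: a self-improving correlation bound}
If a conditional measure has Poincar\'e constant at most a small power of $n$, we show that its correlation matrix essentially inverts the Bethe Hessian. (For this matrix see \cite{WF}. El Alaoui and Gaitonde \cite{EG} prove an analogous formula for the SK model.) When the Hessian is positive, the correlations are therefore bounded. Bounded correlations at later times give back the Poincar\'e inequality.

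\subsection*{Contribution 2: positivity of the Hessian}
On vectors of small support, positivity follows from an inequality on trees and $\kappa<1$. Vertex weights take the place of the block partitions in \cite{EZ26,LMRW}. It follows that the lowest eigenvalue moves continuously along the localisation. It is positive at the start, by an interlacing argument based on \cite{MSS}. It cannot reach zero later. A nearly null vector would lie close to a subspace of dimension $o(n)$ known slightly earlier, and the spins revealed in between bound the variance in that subspace.

\subsection*{The initial phase}
The above gives fast convergence once the relative entropy is $o(n)$. After $O(n)$ steps the chain is locally stationary, in the spirit of \cite{LMRRW}, and so it yields an approximate solution of the Bethe equations. From a typical start this solution is a local function of independent variables, which forces it to vanish. For the worst start we exclude all non-zero solutions by comparison with the SK model.

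\section{Rapid Mixing using an Entropy Inequality}\label{sec:mix}

Let $\Ent_v$ and $\Var_v$ denote entropy and variance over $\sigma_v$ given the other spins, and let $\cD(f)=\sum_v\mu[\Ent_vf]$. For a probability measure $\nu=f\mu$ write $\KL(\nu)=\Ent_\mu f$ and $\cD(\nu)=\cD(f)$. Both are convex in $\nu$, and
\begin{equation}\label{eq:step}
\Ent_\mu(Pf)\le\Ent_\mu f-\cD(f)/n .
\end{equation}

\begin{theorem}\label{thm:ent}
Let $\kappa<1$ and $h=0$. For every $\xi>0$ there is $c>0$ such that w.h.p., for all $f\ge0$,
\[
\Ent_\mu f\le n^{\xi}\cD(f)+e^{-cn}\|f\|_\infty .
\]
\end{theorem}

Section~\ref{sec:bethe} defines the Bethe equations $\Gamma(m)=0$ for $m\in(-1,1)^V$. Consider the condition
\begin{itemize}
\item[(U)] for every $q_0>0$ there is $\delta>0$ such that w.h.p.\ every $m$ with $\|\Gamma(m)\|_1\le\delta n$ has $|m|^2\le q_0n$.
\end{itemize}

\begin{theorem}\label{thm:burn}
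Let $\kappa<1$ and $h=0$. For every $\eta>0$ there is $T$ such that w.h.p.\ $\KL(P^{Tn}(x,\cdot))\le\eta n$ for all but $\eta2^n$ configurations $x$. Under {\rm(U)} this holds for all $x$.
\end{theorem}

\begin{theorem}\label{thm:large}
{\rm(a)} In the setting of Theorem~\ref{thm:B}, condition {\rm(U)} holds.

{\rm(b)} In the setting of Theorem~\ref{thm:C}, for every $\xi>0$, w.h.p.\ $\Ent_\mu f\le n^\xi\cD(f)$ for all $h$ and all $f\ge0$.
\end{theorem}

These are proved in Sections~\ref{sec:loc}, \ref{sec:burn} and~\ref{sec:large}, respectively.

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
Apply Theorem~\ref{thm:ent} with $\xi/2$. If $\nu=f\mu$ has $\KL(\nu)\le\eta n$, then $\nu(f>e^{cn/2})\le3\eta/c$. So for small $\eta$, the measure $\nu$ is within $3\eta/c$ of one with density $f'\le2e^{cn/2}$. Since $P$ does not increase the supremum norm, \eqref{eq:step} gives
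\[
\Ent_\mu(P^tf')\le O(n)\exp(-t/n^{1+\xi/2})+2e^{-cn/2}.
\]
As $\eta$ is arbitrary, Theorems~\ref{thm:burn} and~\ref{thm:large}(a) give Theorem~\ref{thm:B} and the first claim of Theorem~\ref{thm:A}. The map $J_{uv}\mapsto x_ux_vJ_{uv}$ preserves the law of the instance. Hence the law of $\|P^t(x,\cdot)-\mu\|_{\rm TV}$ does not depend on $x$, which gives the second claim.

For Theorem~\ref{thm:C}, w.h.p.\ every vertex is updated in the first $2n\log n$ steps. Given such an update sequence, the law of the chain has density at most $\exp(O(\sum_e|J_e|))=e^{O(n)}$ with respect to $\mu$, for every $h$. Now use \eqref{eq:step} and Theorem~\ref{thm:large}(b).
\end{proof}

\section{Vertex Weights on $G(n,d/n)$}

Set $D=2d$, $R_*=\lfloor\log n/(20\log D)\rfloor$, $\zeta=(1-\kappa_0)/4$ and
\[
\theta_e=\tanh J_e,\qquad\omega_e=\frac{\theta_e^2}{1-\zeta(1-\theta_e^2)},\qquad\ell_v=\sum_{e\ni v}(1+|J_e|).
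\]
Then $\theta_e^2\le\omega_e<1$ and $d\,\E\omega_e\le\bar\kappa:=\kappa_0/(1-\zeta)<1$. Let $Z_R(u)$ be the sum of $\prod_e\omega_e$ over the paths with $R$ edges that start at $u$. Define
\[
M_v=\max\Big\{\frac{\deg v}d,\ \sum_{e\ni v}J_e^2,\ \max_{R\ge0}\max_{u\in B_R(v)}(R+1)^2Z_R(u)\Big\},\qquad V_K=\{v:M_v\le K\}.
\]
The \emph{weight} of $v$ is $w_v=\zeta/(4M_v)$. We write $W=\diag(w)$, $\hat x=W^{1/2}x$ and $\|x\|_*=|\hat x|$.

\begin{proposition}\label{prop:graph}
Let $k_n\to\infty$. Each of the following holds w.h.p.
\begin{itemize}
\item[(G1)] Every ball of radius $R_*$ has at most one cycle. For all $v,R$, both $|B_R(v)|$ and the number of cycles of length at most $R$ are at most $n^{o(1)}D^R$. The sum of $\prod_e\theta_e^2$ over all cycles is at most $\log\log n$. For fixed $R$, we have $\sum_v|B_R(v)|^2\le D^{2R+2}n$ and $\sum_v\ell_v^2=O(n)$, and the empirical law of the weighted $R$-balls converges to that of the Poisson$(d)$ tree.
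\item[(G2)] For $\delta\in(0,1)$, every $U$ with $|U|\le D^{-C/\delta}n$ spans at most $(1+\delta)|U|$ edges, where $C$ is absolute.
\item[(G3)] For every $\xi>0$ there is $C$ such that $\sum_v\ell_v\le Ck+\xi\log n$ along every path with $k$ vertices.
\item[(G4)] For every $\xi>0$ there is $\xi'>0$ with $\sum_{R\ge\xi\log n}(R+1)^2\max_uZ_R(u)\le n^{-\xi'}$.
\item[(G5)] For all $\alpha\in(0,1)$ and $A\ge1$ there is a degree-free $K$ such that:
\begin{itemize}
\item[(a)] every path with at most $R_*/10$ vertices has at most $\alpha R_*$ vertices outside $V_K$;
\item[(b)] every cycle of length $k\in[k_n,R_*/10]$ has at most $\alpha k$ vertices outside $V_K$;
\item[(c)] for fixed $k$, at most $D^{-Ak}n$ paths with $k$ vertices have more than $\alpha k$ vertices outside $V_K$. In particular $|V\setminus V_K|\le D^{-A}n$.
\end{itemize}
\end{itemize}
\end{proposition}

The proof is in Section~\ref{sec:tail}. By (G1), (G3) and (G4), both $e^{\ell_v}$ and $M_v$ are $n^{o(1)}$, uniformly in $v$. By (G5c),
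\begin{equation}\label{eq:norms}
\|x\|_\infty\le2\ \text{ and }\ \|x\|_*^2\le\delta n\quad\Longrightarrow\quad|x|^2\le o_\delta(1)\,n .
\end{equation}
Let $K_0$ be the constant of (G5) for $\alpha=1/100$ and $A=1$. An edge is \emph{regular} if both its ends are in $V_{K_0}$. The \emph{regular distance} between two vertices is the least number of regular edges on a path joining them.

We let $k_n$ grow so slowly that w.h.p.\ the edges on cycles shorter than $k_n$ have $\sum(1+|J_e|)\le\log\log n$. \emph{We delete these edges}, and keep the original $M_v$. This changes $\log\mu$, $\KL(\nu)$ and $\cD(\nu)$ by $O(\log\log n)$. By the Holley--Stroock principle, it changes the inequalities of Theorems~\ref{thm:ent} and~\ref{thm:large}(b) by polylogarithmic factors. So we may assume that all balls of fixed radius are trees. Until Section~\ref{sec:large}, we fix a sequence of graphs and magnitudes $|J_e|$ satisfying (G1)--(G5). Only the signs of the couplings remain random.

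\section{Preliminaries for the analysis}

A \emph{state} is an Ising distribution $\pi$ on $G$ with couplings $J$ and some field $y$, conditioned on the spins of some \emph{pinned} vertices. The other vertices are \emph{free}. Its mean is $m(\pi)$. For free $v$ we have $|\atanh m_v-y_v|\le\ell_v$, and this persists under conditioning on other spins. An \emph{$\eta$-tilt} of $\pi$ is obtained by adding a field of supremum norm at most $\eta$.

\begin{lemma}\label{lem:tens}
Every state satisfies $\Ent_\pi f\le e^{2L}\sum_v\pi[\Ent_vf]$, where $L$ is the largest value of $\sum\ell_v$ along a path of free vertices. The same holds for the variance.
\end{lemma}

\begin{proof}
The inequality tensorises over components. In a component with root $v$, deleting the edges at $v$ costs a factor $e^{2\ell_v}$, by the Holley--Stroock principle. Root each new component at a neighbour of $v$ and continue by induction.
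\end{proof}

On a tree, marginals are computed by adding the messages $\phi_e(x)=\atanh(\theta_e\tanh x)$. They satisfy
\begin{equation}\label{eq:phi}
|\phi_e|\le|J_e|\le n^{o(1)}|\theta_e|,\qquad|\phi_e'|\le|\theta_e|,\qquad|\phi_e''|\le2|\phi_e'| .
\end{equation}
By the tree of self-avoiding walks \cite{Weitz}, flipping a pinned spin $u$ therefore changes $\atanh m_v$ by at most
\begin{equation}\label{eq:infl}
n^{o(1)}\sum\nolimits_{\text{paths from $v$ to $u$}}\ \prod\nolimits_e|\theta_e| .
\end{equation}
The next lemma is non-reconstruction with arbitrary fields. The proof uses the symmetrised entropy, as in \cite{FK}.

\begin{lemma}\label{lem:nonrec}
For fixed $R$ there are numbers $\epsilon_R(v)$, with average at most $C\kappa^{R/2}+o(1)$, such that the following is true. For every Ising distribution on the tree $B_R(v)$ with couplings $\pm J_e$ and any fields and pinning,
\[
\E\big|\E[\sigma_v\mid\text{spins at distance }R]-\E\sigma_v\big|\le\epsilon_R(v).
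\]
\end{lemma}

\begin{proof}
Let $\nu_u^\pm$ be the law of the level-$R$ spins below $u$ given $\sigma_u=\pm1$. Let $\mathsf K_u=\int(\nu_u^+-\nu_u^-)\log L_u$, where $L_u=\nu_u^+/\nu_u^-$. This is a sum over the free children of $u$. A child $c$, joined by an edge $e$, contributes
\[
(p-p')\int(\nu_c^+-\nu_c^-)\log\frac{pL_c+1-p}{p'L_c+1-p'},
\]
where $p,p'$ are the probabilities of $\sigma_c=1$ given $\sigma_u=\pm1$. Two probabilities whose log-odds differ by $4J_e$ differ by at most $|\theta_e|$. So $|p-p'|\le|\theta_e|$, and the logarithm is a $|\theta_e|$-Lipschitz function of $\log L_c$ that vanishes at $0$. The contribution is thus at most $\theta_e^2\mathsf K_c$. At the last level it is at most $4J_e^2$. On the Poisson tree, the resulting bound on $\mathsf K_v$ has mean $4d\beta^2\kappa^{R-1}$. The quantity in the lemma is at most $\|\nu_v^+-\nu_v^-\|_{\rm TV}\le\min(1,\sqrt{\mathsf K_v})$, and (G1) finishes the proof.
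\end{proof}

\section{The Bethe Hessian}\label{sec:bethe}

For $e=uv$, consider the two-spin law proportional to $(1+p\sigma_u)(1+p'\sigma_v)(1+\theta_e\sigma_u\sigma_v)$. Its means and its correlation coefficient are
\[
m_u=\frac{p+\theta_ep'}{1+\theta_epp'},\qquad m_v=\frac{p'+\theta_ep}{1+\theta_epp'},\qquad r_e=\theta_e\sqrt{\frac{(1-p^2)(1-p'^2)}{(1-\theta_e^2p^2)(1-\theta_e^2p'^2)}} .
\]
The map $(p,p')\mapsto(m_u,m_v)$ is a bijection of $[-1,1]^2$ with Jacobian $(1-\theta_e^2)(1-\theta_epp')/(1+\theta_epp')^3$. So $\psi_{v\to u}=\atanh(\theta_ep')$ is a smooth function of $(m_u,m_v)$. It is bounded by $|J_e|$, and its first two derivatives are at most $e^{O(1+|J_e|)}$. Also, $|r_e|\le|\theta_e|$, the function $r_e$ is $\frac12$-H\"older in $(m_u,m_v)$ with such a constant, and $r_e=0$ if an end of $e$ is pinned. Define
\begin{gather*}
\Gamma_u(m)=\atanh m_u-\sum_{v\sim u}\psi_{v\to u},\qquad Q_m(x)=\langle x,H_mx\rangle=|x|^2+\sum_eQ_e(x),\\
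Q_{uv}(x)=\frac{r_e^2(x_u^2+x_v^2)-2r_ex_ux_v}{1-r_e^2}=\frac{(x_u-r_ex_v)^2}{1-r_e^2}-x_u^2 .
\end{gather*}
On a forest, the mean of an Ising distribution with field $y$ solves $\Gamma(m)=y$.

The Jacobian of $(m_u,m_v)\mapsto(\atanh p,\atanh p')$ is the inverse covariance of the two spins, and $\psi_{v\to u}=\atanh m_u-\atanh p$. Hence, on the free vertices,
\begin{equation}\label{eq:jac}
\nabla\Gamma(m)=S_m^{-1}H_mS_m^{-1},\qquad S_m=\diag\big(\sqrt{1-m_v^2}\big).
\end{equation}
In particular, on a forest $H_m$ is the inverse of the correlation matrix. Let
\[
\lambda(m)=\min\big\{1,\ \min\nolimits_{x\ne0}Q_m(x)/\|x\|_*^2\big\},\qquad\lambda(\pi)=\lambda(m(\pi)).
\]
If $m,m'$ have the same pinning and $\lambda\ge c>0$ on the segment between them, then
\begin{equation}\label{eq:mono}
c\|m-m'\|_*^2\le\langle\Gamma(m)-\Gamma(m'),m-m'\rangle\le2\|\Gamma(m)-\Gamma(m')\|_1 .
\end{equation}

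\subsection{Vectors of small support}

\begin{lemma}\label{lem:tree}
Let $T$ be a forest in $G$, or a tree of self-avoiding walks in a subgraph of $G$. Let $Q^T$ be the form $Q$ on $T$, with any $|r_e|\le|\theta_e|$. Then $Q^T(x)\ge2\sum_uw_ux_u^2$.
\end{lemma}

\begin{proof}
Root $T$ and put $a_u=2w_u+\sum_c\omega_{uc}a_c$, where $c$ runs over the children of $u$. Every $v\in B_R(u)$ has $w_vZ_R(u)\le\zeta/(4(R+1)^2)$, so $a_u\le\zeta$. Minimising over $x_c$ gives
\[
\frac{(x_c-rx_u)^2}{1-r^2}-a_cx_c^2\ge-\frac{a_cr^2}{1-a_c(1-r^2)}x_u^2\ge-a_c\omega_{uc}x_u^2 .
\]
Now $Q^T$ is the sum of the fractions on the left, plus $x_u^2\ge a_ux_u^2$ for each root $u$. Add these inequalities.
\end{proof}

\begin{lemma}\label{lem:small}
There is a degree-free $A_0$ such that $Q_m(x)\ge\|x\|_*^2$ for all $m$ and all $x$ supported on a set $U$ with $|U|\le D^{-A_0}n$.
\end{lemma}

\begin{proof}
Let $\delta=\zeta/(8K_0)$. Put $p_e=1-\delta$ on regular edges and $p_e=1$ on the others. We claim that $\sum_{e\subset Y}p_e\le|Y|-1$ for all non-empty $Y\subseteq U$.

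A minimal counterexample has minimum degree at least $2$, so $|Y|\ge k_n$. Run the stationary non-backtracking walk on $G[Y]$ for $L=\lfloor R_*/10\rfloor-1$ steps. By (G1), its trajectory consists of at most two paths and some full turns around one cycle. By (G5), it makes at most $0.22L$ visits outside $V_{K_0}$. Each step is uniform on the edges, so at least half of the edges of $G[Y]$ are regular. By (G2), for large $A_0$,
\[
\textstyle\sum_{e\subset Y}p_e\le(1+\delta/4)|Y|-\delta|Y|/2\le|Y|-1 .
\]
This proves the claim.

By Edmonds' description of the forest polytope \cite{Edm}, there is a random forest $T$ in $G[U]$ that contains each $e$ with probability $p_e$. Edges leaving $U$ have $Q_e\ge0$, and always $Q_{uv}\ge-\min(x_u^2,x_v^2)$. Charging each edge of $T$ to its child end, we get
\[
Q_m(x)\ge\E Q^T(x)-\delta\sum_{uv\text{ regular}}\min(x_u^2,x_v^2)\ge2\|x\|_*^2-2\delta\sum_{v\in V_{K_0}}x_v^2\ge\|x\|_*^2 .\qedhere
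\]
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
For every $\alpha>0$ there are degree-free $K,A,N$ with the following property. To each $X\subseteq V$ corresponds a function $\chi:V\to[0,1]$ that vanishes on $X$ and outside $V_K$. The value $\chi_v$ depends only on the part of $X$ within regular distance $N+1$ of $v$. If $|X|\le D^{-A}n$, and $|m_v-m_v'|\le D^{-A}$ for $v\notin X$, then for all $x$,
\begin{equation}\label{eq:comp}
Q_m(x)\ge Q_{m'}(\chi x)+\|x\|_*^2-\|\chi x\|_*^2-\alpha\|x\|_*^2 .
\end{equation}
Moreover, $\lambda$ changes by at most $\alpha$ if $m$ moves by at most $D^{-3A}n$ in $\ell^1$ and at most $D^{-3A}n$ couplings change sign.
\end{lemma}

\begin{proof}
Let $X'=B_1(X)\cup(V\setminus V_K)$. Let $\rho_v$ be the regular distance from $v$ to $X'$, and let $U=\{\rho_v\le N\}$. Fix an integer $k\ge4N+A_0+4$. By (G5c), all but $D^{-k}n$ vertices of $U$ lie in $B_k(X')$. By (G1), $|B_k(X')|\le D^{k+1}\sqrt{n|X'|}$. Hence $|U|\le D^{-A_0}n$ once $K$ and $A$ are large.

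Let $\chi_v$ and $\chi_v'$ be the sine and cosine of $\frac\pi2\min(1,\rho_v/N)$. The diagonal terms cancel in $Q_m(x)-Q_m(\chi x)-Q_m(\chi'x)$. So this difference is, in absolute value, at most
\[
CN^{-2}\sum_{uv\subset U\text{ regular}}|J_{uv}x_ux_v|\le C'N^{-2}\|x\|_*^2 ,
\]
with degree-free constants. For the last step, use the random forest above and $2|Jx_ux_c|\le x_c^2+J^2x_u^2$ for a child $c$ of $u$. Choose $N$ so that $C'N^{-2}\le\alpha/2$.

Lemma~\ref{lem:small} gives $Q_m(\chi'x)\ge\|x\|_*^2-\|\chi x\|_*^2$. As $\chi$ vanishes on $X'$, we also have $|Q_m(\chi x)-Q_{m'}(\chi x)|\le C(K)\,dD^{-A/2}\|x\|_*^2$. Taking $A$ large proves \eqref{eq:comp}.

Finally, \eqref{eq:comp} implies $\lambda(m)\ge\lambda(m')-\alpha$, and $Q_{m'}(\chi x)$ does not involve the edges at $X$. This gives the last claim.
\end{proof}

Let $\hat H_{m,K}$ be the principal submatrix of $W^{-1/2}H_mW^{-1/2}$ on $V_K$. Its degrees and its norm are bounded by a constant $C$.

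\begin{lemma}\label{lem:few}
For fixed $K$, the matrix $\hat H_{m,K}$ has $o(n)$ eigenvalues below $1/2$, uniformly in $m$ and the signs.
\end{lemma}

\begin{proof}
Given $\eta>0$, take a polynomial $p\ge0$ with $p\ge1$ on $[-C,1/2]$ and $p\le\eta$ on $[1,C]$. The entry $p(\hat H_{m,K})_{vv}$ can be computed in a ball of bounded size. There the spectrum lies in $[1,C]$, by Lemma~\ref{lem:small}. So the trace of $p(\hat H_{m,K})$ is at most $\eta n$.
\end{proof}

\subsection{Approximate solutions of the Bethe equations}
Let $\cF_v^R$ be generated by the spins at distance at least $R$ from $v$. For a state $\pi$ with field $y$, put $g_v^R=\pi[\sigma_v\mid\cF_v^R]$.

\begin{lemma}\label{lem:crit}
For all $\delta>0$ and $R_0$ there are $\delta'>0$ and $R_0'$ with the following property. If $\nu=f\pi$ and $\sum_v\pi[\Ent_vf]\le\delta'n$, then $\nu\|\Gamma(g^R)-y\|_1\le\delta n$ for some $R\in[R_0,R_0']$. The norm is over the free vertices.
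\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tens} to a ball of bounded radius about $v$, and then Pinsker's inequality. On average over $v$, resampling this ball from $\pi$ changes $\nu$ by $o_{\delta'}(1)$ in total variation. Up to such errors, $(g_v^R)_R$ is a reversed martingale under $\nu$. Its increments are orthogonal, so some $R$ has $\nu|g^{R-1}-g^{R+1}|^2\le Cn/(R_0'-R_0)$.

For $u\sim v$ we have $\cF_u^{R+1}\subseteq\cF_v^R\subseteq\cF_u^{R-1}$. So $\pi[\sigma_u\mid\cF_v^R]$ is close to $g_u^R$, on average over edges. Since $B_R(v)$ is a tree, $\Gamma_v(\pi[\sigma\mid\cF_v^R])=y_v$ exactly. The claim follows from the bounds on $\psi$ and its derivatives.
\end{proof}

\section{Localisation - Proof of Theorem~\ref{thm:ent}}\label{sec:loc}

Let $\Cor$ be the correlation matrix of the free spins of a state. The following is proved in Section~\ref{sec:cor}.

\begin{theorem}\label{thm:cor}
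There are $\xi_0\in(0,1)$ and a set $\cC$ of $o(n)$ vertices with the following property. Let $\pi$ be a state with mean $m$ and $\lambda(m)\ge\lambda_*>0$. Suppose that for all $f$,
\begin{equation}\label{eq:wpi}
\Var_\pi f\le n^{\xi_0}\sum\nolimits_v\pi[\Var_vf]+n^{-10}\|f\|_\infty^2 .
\end{equation}
Then:
\begin{itemize}
\item[(a)] $\|W^{1/2}\Cor W^{1/2}\|\le C(\lambda_*)$.
\item[(b)] Let $x,a$ be vectors on the free vertices, of norm at most $n^{1/2+o(1)}$, with $x=0$ on $\cC$. Then $\langle x,a\rangle\le\big(\sqrt{Q_m(x)}+o(\sqrt n)\big)\sqrt{\langle a,\Cor a\rangle}+o(n)$.
\end{itemize}
\end{theorem}

\subsection{The pinning process}
Fix $\xi\le\xi_0/2$, and let $\cV=V_K$ for a sufficiently large constant $K$. In one step, the process pins a uniformly random free vertex of $\cV$ to a sample from its marginal. A \emph{round} from a state with $k$ free vertices in $\cV$ lasts until $\lceil pk\rceil$ of them remain.

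\begin{lemma}\label{lem:round}
There is $p>0$ such that the state $\pi'$ after a round from any state $\pi$ satisfies
\[
\E\Ent_{\pi'}f\le n^\xi\sum\nolimits_v\pi[\Ent_vf]+n^{-2}\Ent_\pi f .
\]
The same holds for the variance.
\end{lemma}

\begin{proof}
By (G3), there is $j=\Theta(\log n)$, with $j\le R_*/10$, such that $2\sum\ell_v\le\xi\log n$ on paths with at most $j$ vertices. There are at most $2n^2$ paths with $j$ vertices. By (G5a), each has at least $j/2$ vertices in $\cV$. So the probability that one of them remains entirely free is at most $2n^2(2p)^{j/2}\le n^{-2}$, for small $p$. If none does, apply Lemma~\ref{lem:tens}. Otherwise bound the conditional entropy by $\Ent_\pi f$, using that the pinned set is independent of the spins.
\end{proof}

Let $\Lambda(\pi)$ be the norm of $\Cor$ restricted to $\cV$. Given $\lambda_*>0$ and $\delta\in(0,1]$, a state is \emph{tame} if $\lambda(\pi)\ge\lambda_*$ and $\Lambda(\pi)\le\delta n$. It is \emph{good} if it is tame and satisfies \eqref{eq:wpi}. By Theorem~\ref{thm:cor}(a), good states have $\Lambda\le L$ for a constant $L$.

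\begin{proposition}\label{prop:boot}
From a state that is not good, the pinning process visits a state that is not tame with probability at least $n^{-C}\exp(-Cn\delta\log(e/\delta))$. The constant $C$ does not depend on $\delta$.
\end{proposition}

\begin{proof}
A step from a state with $k\ge2$ free vertices in $\cV$ reduces the variance of $f$, on average, by
\[
\frac1k\sum_v\frac{\Cov(f,\sigma_v)^2}{\Var\sigma_v}\le\frac\Lambda k\Var f .
\]
Call $-\log(1-\Lambda/k)$ the \emph{cost} of the step. Then $e^{\text{total cost}}\Var f$ is a submartingale. Since $\ell_v$ is bounded on $\cV$, correlations between distinct vertices of $\cV$ are bounded away from $\pm1$. Hence $\Lambda\le(1-c)k$, and the cost is at most $C\Lambda/k\le C$.

Start a round at a tame state $\pi$ that is not good. Interrupt it at the first state that is not good and is reached after paying at least $\frac{\xi_0}4\log n$. Steps from good states cost $O(1)$ in total during a round. So, if $q$ is the probability of an interruption,
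\[
\Var_\pi f\le Cn^{\xi_0/4}\Big(n^{\xi}\sum\nolimits_v\pi[\Var_vf]+n^{-2}\Var_\pi f+q\|f\|_\infty^2\Big).
\]
As \eqref{eq:wpi} fails for $\pi$, we get $q\ge n^{-11}$. If the interrupting state is tame, repeat the argument from it. Along tame states, the total cost is at most $C\sum_k\min(1,\delta n/k)=O(1+n\delta\log(e/\delta))$. Each repetition pays $\frac{\xi_0}4\log n$ of this amount, and the claim follows.
\end{proof}

\subsection{The planted model}
Now let $h=0$. Under the \emph{planted law} $\Q$, the configuration $\sigma$ is uniform. The variables $\mathrm{sign}(J_{uv})\sigma_u\sigma_v$ are independent of $\sigma$ and of each other, with means $|\theta_{uv}|$. Given the signs, $\sigma$ has law $\mu$. The signs have density $Y=2^{-n}\sum_\sigma\prod_{uv}(1+\theta_{uv}\sigma_u\sigma_v)$ with respect to the uniform law.

The second moment of $Y$ is the sum of $\prod\theta_e^2$ over even subgraphs. By (G1) it is at most $\log n$, so $\Pr[Y\ge1/2]\ge1/(4\log n)$. Changing one sign changes $\log Y$ by at most $2|J_e|$. McDiarmid's inequality therefore gives, for every $\epsilon>0$,
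\begin{equation}\label{eq:plant}
\Pr[Y<e^{-\epsilon n}]\le e^{-c(\epsilon)n}.
\end{equation}
Thus a property of the signs with $\Q$-probability $1-e^{-\Omega(n)}$ holds w.h.p. Also, a property of probability $e^{-o(n)}$ has $\Q$-probability $e^{-o(n)}$.

Give the vertices of $\cV$ independent uniform clocks in $[0,1]$. Let $\mu_t$ be $\mu$ conditioned on the spins of $\sigma$ whose clock is at most $t$. This runs through the pinning process. Let $\lambda_t$ be a $\Q$-median of $\lambda(\mu_t)$. The next two results are proved in Section~\ref{sec:pos}.

\begin{proposition}\label{prop:macro}
For every $\alpha>0$ there are $c,\eta>0$ such that, whenever $|t-t'|\le\eta$, the following has $\Q$-probability at least $1-e^{-cn}$. Every $\eta$-tilt $\pi$ of $\mu_{t'}$ satisfies
\[
\|m(\pi)-m(\mu_t)\|_1\le\alpha n,\qquad|\lambda(\pi)-\lambda_t|\le\alpha .
\]
If $\lambda_t\ge2\alpha$, it also satisfies $\Lambda(\pi)=o(n)$, uniformly in $\pi,t,t'$.
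\end{proposition}

\begin{theorem}\label{thm:pos}
There is $\lambda_*>0$ such that $\lambda_t\ge2\lambda_*$ for all $t\in[0,1]$ and large $n$. Moreover, w.h.p.\ $\lambda(0)\ge1/4$, where $0$ is the zero vector.
\end{theorem}

The following corollary does not use Theorem~\ref{thm:pos}.

\begin{corollary}\label{cor:good}
Suppose that $\lambda_{t'}\ge2\lambda_*>0$ for all $t'\in[t,1]$. Then there are $c,\eta>0$ such that, with $\Q$-probability at least $1-e^{-cn}$, all $\eta$-tilts of all $\mu_{t'}$ with $t'\ge t$ are good.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:macro} on an exponentially fine grid of times. This gives $c,\eta>0$, independent of $\delta$, such that with probability $1-e^{-cn}$ all these tilts are tame. We may decrease $\eta$.

Suppose that the process reaches a state with an $\eta$-tilt that is not good, and apply Proposition~\ref{prop:boot} to that tilt. Tilting changes the probability of a trajectory by a factor of at most $e^{2\eta n}$. So, for small $\eta$ and $\delta$, the original process goes on to a state with a non-tame tilt with probability at least $e^{-cn/2}$. The supposed event thus has probability at most $e^{-cn/2}$.
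\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
By Theorem~\ref{thm:pos}, Corollary~\ref{cor:good} and \eqref{eq:plant}, w.h.p.\ the signs have the following property. With probability $1-e^{-cn}$, every state $\pi$ on the pinning process from $\mu$ has only good $\eta$-tilts.

For such $\pi$, we have $\log\pi[e^{\langle y,\sigma-m(\pi)\rangle}]\le L|y|^2/2$ for all $y$ supported on $\cV$ with $\|y\|_\infty\le\eta$. Let $\nu\propto f\pi$, and let $\Delta$ be $m(\nu)-m(\pi)$ restricted to $\cV$. Taking $y=\min(\eta/2,1/L)\Delta$ in the variational formula for entropy gives $|\Delta|^2\le C\KL(\nu\|\pi)$. The marginals of free vertices in $\cV$ are bounded away from $0$ and $1$. Hence
\begin{equation}\label{eq:ei}
\sum\nolimits_{v\in\cV}\KL(\nu_v\|\pi_v)\le C\KL(\nu\|\pi).
\end{equation}
So a step from $\pi$ keeps, on average, a fraction $1-C/k$ of $\Ent_\pi f$. During one round from $\mu$ we have $k=\Omega(n)$. Therefore $\Ent_\mu f\le C\,\E\Ent_{\pi'}f+Cne^{-cn}\|f\|_\infty$. Lemma~\ref{lem:round} concludes the proof, as $\xi$ is arbitrary.
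\end{proof}

\section{Bounds for the Correlation Matrix - Proof of Theorem~\ref{thm:cor}}\label{sec:cor}

Absorb the pinned spins into the field $y$. We use three radii of order $\log n$. Let $\xi_i\in(0,1)$ be the exponent given by (G4) for the sum over $R\ge R_i/2$. Choose successively $R_3=\lfloor R_*/10\rfloor$, $R_2$ and $R_1$, so that
\[
R_i\le R_{i+1}/10,\qquad D^{5R_i}\le n^{\xi_{i+1}/4}\qquad(i=1,2).
\]
Set $\xi_0=\min_i\xi_i/10$. Let $\cC$ be the set of $v$ for which $B_{R_2}(v)$ has a cycle.

In this section $\lesssim$ hides factors $n^{o(1)}$. We write $\tilde\sigma=S_m^{-1}(\sigma-m)$ and $\partial_vf=\frac12(f|_{\sigma_v=1}-f|_{\sigma_v=-1})$, so that $\Var_vf\le(\partial_vf)^2$.

\begin{lemma}\label{lem:inv}
There is $\xi'>0$ such that \eqref{eq:wpi} implies, for all $a$,
\[
\big|(H_m\Cor a-a)1_{V\setminus\cC}\big|\le n^{-\xi'}\big(|a|+\langle a,\Cor a\rangle^{1/2}\big).
\]
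\end{lemma}

\begin{proof}
\emph{Step 1: local marginals.} Let $i\notin\cC$. Given $\cF_i^{R_2}$, the spins in $B_{3R_1}(i)$ follow an Ising law on that tree, with random fields at the boundary. By \eqref{eq:wpi}, \eqref{eq:infl} and (G4), each of these fields has variance $\lesssim n^{\xi_0-\xi_2}$. Replace them by their means. The marginal of $\pi$ on $B_{3R_1}(i)$ is then within total variation distance
\[
\lesssim\eta:=D^{3R_1}n^{(\xi_0-\xi_2)/2}
\]
of a single Ising law $\hat\pi$ on this tree. By our choices, $n^{\xi_0}D^{2R_1}\eta\le n^{-\xi_2/10}$.

\emph{Step 2: the error in the Bethe equations.} Let $\pi^i=\rho_i\pi$ be the state with the edges at $i$ deleted. The density $\rho_i$ depends only on the spins in $B_1(i)$, and $\rho_i^{\pm1}\lesssim1$. For $j\in B_1(i)$ put $p_j=\pi^i[\sigma_j]$ and $\bar\sigma_j=\sigma_j-p_j$. For a set $T$ of at least two neighbours of $i$, put $c_T=\pi^i[\prod_{j\in T}\bar\sigma_j]$. There are $\lesssim1$ such sets, and $|c_T|\lesssim\eta$ by Step~1. We have
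\[
\atanh m_i-y_i=\tfrac12\log\Big(\pi^i\big[e^{\sum_jJ_{ij}\sigma_j}\big]\big/\pi^i\big[e^{-\sum_jJ_{ij}\sigma_j}\big]\Big).
\]
So $e_i=\Gamma_i(m)-y_i$ is a function of $(p,c)$ whose first two derivatives are $e^{O(\ell_i)}\lesssim1$. It vanishes at $c=0$, because the Bethe equation is exact on a star.

Let $f=\langle a,\tilde\sigma\rangle$, and let a dot denote the derivative at $s=0$ under the tilt $e^{sf}$. By \eqref{eq:jac}, $H_m\Cor a-a=S_m\dot e$. Moreover,
\[
|\dot e_i|\lesssim\sum_T|\dot c_T|+\eta\sum_j|\dot p_j|\lesssim\max_T\Big|\pi\Big[f\rho_i\prod_{j\in T}\bar\sigma_j\Big]\Big|+\eta\Big(|\pi[f\rho_i]|+\sum_j|\pi[f\rho_i\bar\sigma_j]|\Big).
\]
We use the following duality: if $\Var_\pi(\sum_ib_iF_i)\le\epsilon|b|^2$ for all $b$, then $\sum_i\pi[fF_i]^2\le\epsilon\Var f$. The functions $\rho_i$ and $\rho_i\bar\sigma_j$ depend only on $B_1(i)$. By \eqref{eq:wpi} and duality, the terms with the factor $\eta$ contribute $\lesssim\eta^2n^{\xi_0}\Var f$ to $\sum_i\dot e_i^2$.

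Fix a maximising $T$ for each $i$. Put
\[
G_j=\pi^i[\bar\sigma_j\mid\cF_i^{R_1}],\qquad\Psi_i=\rho_i\prod_{j\in T}G_j,\qquad\Psi_i'=\rho_i\prod_{j\in T}\bar\sigma_j-\Psi_i .
\]
The function $G_j$ depends only on the spins at distance $R_1$ from $i$ in the branch through $j$. Let $\hat\E_k$ denote $\hat\pi$-expectation over the branch at $i$ through $k$, given the other spins. The factor $\rho_i$ removes the edge $ik$, and $\pi^i[\bar\sigma_k]=\pi^i[G_k]=0$. Hence, pointwise,
\begin{equation}\label{eq:centre}
|\hat\E_k[\rho_i\bar\sigma_k]|+|\hat\E_k[\rho_iG_k]|\lesssim\eta .
\end{equation}

The function $\Psi_i'$ has mean zero given $\cF_i^{R_1}$. For $v\in B_{R_1-1}(i)$, some branch through $T$ avoids $v$, so \eqref{eq:centre} gives $|\pi[\Psi_i'\sigma_v]|\lesssim\eta$. This covariance is also $\lesssim1-m_v^2$. Thus $|\pi[\Psi_i'\tilde\sigma_v]|\lesssim\sqrt\eta$, and $\sum_i\pi[f\Psi_i']^2\lesssim D^{2R_1}\eta|a|^2$. By \eqref{eq:wpi} and duality, it remains to show that
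\begin{equation}\label{eq:dir}
\sum_v\pi\Big[\Big(\sum_ib_i\partial_v\Psi_i\Big)^2\Big]\lesssim\big(n^{\xi_0-\xi_1}+D^{2R_1}\eta\big)|b|^2 .
\end{equation}

\emph{Step 3: proof of \eqref{eq:dir}.} First consider the pairs with $v\in B_1(i)$. There are $\lesssim1$ of them for each $v$. Each has $\pi[(\partial_v\Psi_i)^2]\lesssim\Var_\pi G_j\lesssim n^{\xi_0-\xi_1}$, by \eqref{eq:wpi} and \eqref{eq:infl}.

All other non-zero terms have $v$ at distance $R_1$ from $i$. Then $F_i:=\partial_v\Psi_i=\rho_i\,\partial_vG_j\prod_{k\in T\setminus j}G_k$, where $j$ leads to $v$. The diagonal terms satisfy $\sum_v\|F_i\|_\infty^2\lesssim n^{-\xi_1}$.

Now let $i\ne i'$ both be at distance $R_1$ from $v$. Choose a branch $Y$ at $i$ through some $k\in T\setminus j$, and likewise a branch $Y'$ at $i'$. Let $F_i^0$ be $F_i$ with the spins in $Y'$ set to $+1$. Let $F_{i'}^0$ be $F_{i'}$ with the spins in $Y$ set to $+1$. By \eqref{eq:centre}, integrating over $Y$ shows that $F_iF_{i'}^0$ and $F_i^0F_{i'}^0$ have expectation $\lesssim\eta$ in absolute value. By symmetry, so does $F_i^0F_{i'}$. Therefore
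\[
|b_ib_{i'}\pi[F_iF_{i'}]|\lesssim b_i^2\big(\|F_i-F_i^0\|_\infty^2+\eta\big)+b_{i'}^2\big(\|F_{i'}-F_{i'}^0\|_\infty^2+\eta\big).
\]

Let $u$ be the vertex at which the paths from $v$ to $i$ and to $i'$ separate. The spin $\sigma_v$ and the branch $Y'$ affect $G_j$ through two different messages into $u$. By \eqref{eq:phi}, the second derivative of $G_j$ in the field at $u$ is $\lesssim\prod_{e\in[u,j]}|\theta_e|$. So
\[
\|F_i-F_i^0\|_\infty^2\lesssim\prod\nolimits_{e\in[j,v]}\theta_e^2\ \prod\nolimits_{e\in[u,i']}\theta_e^2 .
\]
For fixed $i$ and $v$, the second product sums over $i'$ to at most $\sum_{u\in[j,v]}\sum_RZ_R(u)\lesssim1$. The first product sums over $v$ to $\lesssim n^{-\xi_1}$. Finally, each $i$ occurs in $\lesssim D^{2R_1}$ triples. This proves \eqref{eq:dir}.
\end{proof}

\subsection*{Proof of part (b)}
We have $\|H_m\|\lesssim1$. Lemma~\ref{lem:inv} applied to $H_mx$, and paired with $x$, gives $\langle H_mx,\Cor H_mx\rangle^{1/2}\le\sqrt{Q_m(x)}+o(\sqrt n)$. Now apply the lemma to $a$, pair with $x$, and bound $\langle H_mx,\Cor a\rangle$ by Cauchy--Schwarz. \qed

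\subsection*{Proof of part (a)}
By (G5a), there is $K'$ such that every path with $R_2$ vertices has an edge inside $V_{K'}$. Let $U$ be the set of vertices reachable from $\cC$ without using such an edge, and let $U^+=B_1(U)$. Then $U^+$ lies within distance $2R_2$ of the cycles of length at most $2R_2+1$, and $|U^+|\lesssim D^{4R_2}$. We claim that
\begin{equation}\label{eq:cyc}
\Var_\pi\langle a,\tilde\sigma\rangle\le C\sum\nolimits_va_v^2/w_v\qquad\text{for $a$ supported on }U^+ .
\end{equation}

By (G1), the $R_3$-neighbourhoods of these cycles are unicyclic, disjoint and non-adjacent. Condition on the spins outside them. Each cycle has a regular edge, by (G5b). Deleting it changes the conditional variances in its neighbourhood by a bounded factor. On the resulting forest, the correlation matrix is at most $W^{-1}$, by Lemma~\ref{lem:tree}. This bounds the expected conditional variance as in \eqref{eq:cyc}.

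For $v\in U^+$, the conditional mean of $\tilde\sigma_v$ is an $n^{o(1)}$-Lipschitz function of the conditional log-odds. By \eqref{eq:wpi} and \eqref{eq:infl}, its variance is $\lesssim n^{\xi_0-\xi_3}=o(1/|U^+|)$. This proves \eqref{eq:cyc}.

Let $\Lambda_*$ be the norm in (a). We may assume that it is large. Take $z$ with $\Cor Wz=\Lambda_*z$ and $\|z\|_*=1$. By \eqref{eq:cyc}, $\|z1_{U^+}\|_*^2\le C/\Lambda_*$. Let $x=z1_{V\setminus U}$. Lemma~\ref{lem:inv} with $a=Wz$ gives $\langle x,H_mz\rangle\le1/\Lambda_*+o(1)$. The edges leaving $U$ lie inside $V_{K'}$, so $|\langle x,H_m(z1_U)\rangle|\le C\|z1_{U^+}\|_*^2$. Hence
\[
\lambda_*(1-C/\Lambda_*)\le Q_m(x)\le C/\Lambda_*+o(1),
\]
which bounds $\Lambda_*$. \qed

\section{Positivity of the Hessian - Proof of Theorem~\ref{thm:pos}}\label{sec:pos}

\subsection{Proof of Proposition~\ref{prop:macro}}
Take $\alpha'$ much smaller than $\alpha$, and then $R$ large. Let $m_v^R$ be the mean of $\sigma_v$ in the Ising model on $B_R(v)$ alone, with the pinning of time $t$. Under $\Q$, this model is the law of the spins in the ball given the signs and the pinning there. By Lemma~\ref{lem:nonrec}, $\E\|g^R-m^R\|_1\le\alpha'n$, where $g^R$ refers to $\mu_t$.

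This norm is a sum of bounded local functions of $O(n)$ independent variables. After discarding $\alpha'n$ vertices with large neighbourhoods, McDiarmid's inequality applies. So the norm exceeds $5\alpha'n$ with probability at most $e^{-2c'n}$. Hence, with probability $1-e^{-c'n}$, this event has $\mu_t$-probability at most $e^{-c'n}$.

An $\eta$-tilt changes probabilities by a factor of at most $e^{2\eta n}$, and it changes $g_v^R$ by at most $\eta|B_R(v)|$. So for small $\eta$, every $\eta$-tilt $\pi$ of $\mu_t$, with its own $g^R$, satisfies
\begin{equation}\label{eq:near}
\pi\big(\|g^R-m^R\|_1>6\alpha'n\big)=o(1),\qquad\|m(\pi)-m^R\|_1\le7\alpha'n .
\end{equation}

Changing a small fraction of the independent variables changes few signs and few coordinates of $m^R$. So does replacing $t$ by $t'$, outside an exponentially unlikely event. By concentration in product spaces, all but an exponentially small measure of outcomes are within a small Hamming distance of any event of probability $1/4$. Apply this to the events $\lambda(\mu_t)\ge\lambda_t$ and $\lambda(\mu_t)\le\lambda_t$, each intersected with \eqref{eq:near}. By Lemma~\ref{lem:comp}, with probability $1-e^{-cn}$, we have $|\lambda-\lambda_t|\le\alpha$ throughout the $\ell^1$-ball $\mathcal B$ of radius $10\alpha'n$ about $m^R$. This proves the first claim.

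Let $\lambda_t\ge2\alpha$, and fix $R'\ge R$. Put $F_v=|g_v^R-m_v^R|$, so that $|g_v^{R'}-m_v^R|\le\pi[F_v\mid\cF_v^{R'}]$. The variables $F_v-\pi[F_v\mid\cF_v^{R'}]$ are orthogonal at distances above $2R'$. So by Chebyshev's inequality, $g^{R'}\in\mathcal B$ with $\pi$-probability $1-o(1)$.

Given $\delta>0$, choose $R'$ by Lemma~\ref{lem:crit} with $\nu=\pi$. Applying \eqref{eq:mono} to two independent copies of $g^{R'}$ gives $\sum_{v\in\cV}\Var_\pi g_v^{R'}\le C\delta n+o(n)$. Also $\Cov(\sigma_u,\sigma_v)=\Cov(g_u^{R'},g_v^{R'})$ at distances above $2R'$. Hence $\Lambda(\pi)\le C\delta n+o(n)$, and $\delta$ is arbitrary. \qed

\subsection{Time zero}
Take $K$ from Lemma~\ref{lem:comp} with $\alpha=1/10$. Write $\hat H_{0,K}-\frac12I=\Delta-A_s$. Here $\Delta$ is a diagonal matrix that does not depend on the signs $s$, and the entries of $A_s$ carry the signs. We show that, for uniform signs,
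\begin{equation}\label{eq:mss}
\Pr[\Delta-A_s\succ0]\ge e^{-o(n)} .
\end{equation}

Let $p(z)=\E\det(zI+\Delta-A_s)$, a weighted matching polynomial. Order the vertices of $V_K$. Let $T_v$ be the tree of self-avoiding walks from $v$ in the graph on $\{u\ge v\}$. Godsil's identity \cite{God}, which follows by expanding the matching polynomial at $v$, reads
\[
p(z)^{-1}=\prod\nolimits_v\big[(zI+\Delta-A_s)_{T_v}^{-1}\big]_{vv},
\]
where the matrices are lifted to $T_v$. By Lemma~\ref{lem:tree}, the lifts of $\Delta-A_s$ have spectrum in $[1,C]$. So $p$ has no zero in $[0,\infty)$.

Marcus, Spielman and Srivastava \cite[Section 6]{MSS} proved that a fixed symmetric matrix plus independent, two-valued, rank-one positive semidefinite matrices has a real-rooted expected characteristic polynomial. Up to a fixed diagonal matrix, $-A_s$ is such a sum. So $p$ stays real-rooted if the signs are given arbitrary biases.

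Reveal one sign, and write $p=\frac12(p_++p_-)$. If $p_+(0)>0$, then all convex combinations of $p$ and $p_+$ are monic, real-rooted and positive at $0$. By continuity of the roots, $p_+$ then has no zero in $[0,\infty)$. The same holds for $p_-$. Discard the branches with a non-positive value at $0$, and continue with the others. This gives
\[
p(0)\le\E\big[\det(\Delta-A_s)\,1\{\Delta-A_s\succ0\}\big].
\]

Suppose that $\Delta-A_s\succ0$. Then $\det(\Delta-A_s)^{-1}$ is the product over $v$ of the $vv$ entry of the inverse of the submatrix on $\{u\ge v\}$. This entry can only decrease when we restrict further to the ball of radius $R$ in that subgraph. The ball coincides with the first $R$ levels of $T_v$. By the Neumann series, its entry is within $o_R(1)$ of the entry for $T_v$. Thus $\det(\Delta-A_s)\le e^{o(n)}p(0)$, and \eqref{eq:mss} follows.

On the event in \eqref{eq:mss}, inequality \eqref{eq:comp} gives $\lambda(0)\ge2/5$. By \eqref{eq:plant} and Proposition~\ref{prop:macro}, $\lambda_0\ge1/3$, and w.h.p.\ $\lambda(0)\ge1/4$.

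\subsection{Positive times}
Lemma~\ref{lem:small} gives $\lambda_1=1$, as $V\setminus\cV$ is small. Suppose that Theorem~\ref{thm:pos} fails. By Proposition~\ref{prop:macro}, along a subsequence $\lambda_t$ converges uniformly to a continuous function that has a zero. Let $t_*\in(0,1)$ be its largest zero.

Put $\alpha=10^{-4}$, and let $K_1,A_1$ be the constants of Lemma~\ref{lem:comp} for this $\alpha$. We may assume that $V_{K_1}\subseteq\cV$. Fix $t_0<t_*$ sufficiently close to $t_*$. Then take $t>t_*$ so close to $t_*$ that $\lambda:=\lim_n\lambda_t$ lies in $(0,\alpha/3]$. Write $m^0=m(\mu_{t_0})$ and $m=m(\mu_t)$. By Proposition~\ref{prop:macro} and Corollary~\ref{cor:good}, there is $\eta=\eta(t)>0$ such that, with $\Q$-probability $1-o(1)$:
\begin{itemize}
\item $\lambda(m^0)\ge-\alpha$ and $\lambda(m)\le2\lambda$;
\item $\|m-m^0\|_1/n$ is smaller than any constant fixed before $t_0$;
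\item all $\eta$-tilts $\pi$ of $\mu_t$ are good, and $\|m(\pi)-m\|_1/n$ is smaller than any constant fixed before $\eta$.
\end{itemize}
Choose $x$ on the free vertices of $\mu_t$ with $\|x\|_*^2=n$ and $Q_m(x)\le2\lambda n$.

\emph{The vector $x$ is predictable at time $t_0$.} Apply \eqref{eq:comp} to $m$ and $m^0$, with
\[
X=\{v:|\hat x_v|>L_1\}\cup\{v:|m_v-m^0_v|>D^{-A_1}\}
\]
and $L_1$ a large constant. For $x'=\chi x$ we get $Q_{m^0}(x')+n-\|x'\|_*^2\le2\alpha n$. Since $\lambda(m^0)\ge-\alpha$, this has two consequences. First, $\|x-x'\|_*^2\le3\alpha n$. Second, $\hat x'$ is within $\sqrt{6\alpha n}$ of the span of the eigenvectors of $\hat H_{m^0,K_1}$ with eigenvalue below $1/2$.

By Lemma~\ref{lem:few}, the ball of radius $\sqrt n$ in this span has a $\sqrt{\alpha n}$-net of size $e^{o(n)}$. Truncate the coordinates of the net points to $[-L_1,L_1]$, and set to $0$ those pinned at time $t_0$. One of the resulting vectors $b$ has $|b-\hat x|\le6\sqrt{\alpha n}$.

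To each $b$ associate $a=S_{m^0}^{-1}W^{1/2}b$. These vectors form a family $\mathcal A$ of size $e^{o(n)}$, determined by the signs and $\mu_{t_0}$. They are supported on $\cV$, and $\|a\|_\infty\le L_2$, where $L_2$ does not depend on $t$.

\emph{The variance in direction $a$ is large.} Let $\pi$ be an $\eta$-tilt of $\mu_t$. Apply \eqref{eq:comp} to $m$ and $m(\pi)$, with $\lambda$ in place of $\alpha$ and with $X\supseteq\cC$. This gives $x''$, vanishing on $\cC$, with
\[
Q_{m(\pi)}(x'')+\|x-x''\|_*^2\le3\lambda n .
\]
Both terms are non-negative. The vectors $\hat x''$ and $S_{m(\pi)}S_{m^0}^{-1}b$ are both within $7\sqrt{\alpha n}$ of $\hat x$. So $\langle x'',S_{m(\pi)}a\rangle\ge n/2$. Theorem~\ref{thm:cor}(b) now gives $\Var_\pi\langle a,\sigma\rangle\ge n/(13\lambda)$.

Let $\Psi(y)=\log\mu_t[e^{\langle y,\sigma\rangle}]$ and $u=\eta/L_2$. Integrating twice, we find that some $a\in\mathcal A$ has
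\begin{equation}\label{eq:low}
\Psi(ua)+\Psi(-ua)\ge u^2n/(13\lambda).
\end{equation}

\emph{The new spins rule this out.} Let $I$ be the set pinned between $t_0$ and $t$. It contains each remaining vertex of $\cV$ independently, with probability $q\ge t_*-t_0$. Fix $y=\pm ua$ with $a\in\mathcal A$. Hoeffding's lemma gives $\E_I\exp\langle y,\sigma-\sigma1_I/q\rangle\le\exp(|y|^2/8q^2)$ for every $\sigma$. The vector $\sigma1_I$ is known at time $t$. So by Cauchy--Schwarz, given the signs and $\mu_{t_0}$,
\[
\E\exp\big(\tfrac12(\Psi(y)+\Psi(-y))\big)\le\exp(|y|^2/8q^2).
\]
By Markov's inequality and a union bound, with probability $1-o(1)$ all $a\in\mathcal A$ satisfy $\Psi(ua)+\Psi(-ua)\le u^2L_2^2n/(4q^2)+o(n)$. With \eqref{eq:low}, this gives $\lambda\ge4(t_*-t_0)^2/(13L_2^2)$. But $\lambda\to0$ as $t\downarrow t_*$. This contradiction proves Theorem~\ref{thm:pos}. \qed

\section{The Initial Phase - Proof of Theorem~\ref{thm:burn}}\label{sec:burn}

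In this section $g^R$ refers to $\mu$. The next lemma uses the random-order formula for entropy, as in \cite{AP}.

\begin{lemma}\label{lem:free}
For every $\eta>0$ there is $q_0>0$ such that, for every $R$, there is $\delta'>0$ for which w.h.p.\ the following holds. If $\cD(\nu)\le\delta'n$ and $\nu|g^R|^2\le q_0n$, then $\KL(\nu)\le\eta n$.
\end{lemma}

\begin{proof}
Let $\mathsf S$ be Shannon entropy and $\Xi(\nu)=\nu[\sum J_{uv}\sigma_u\sigma_v]+\mathsf S(\nu)$. Then $\KL(\nu)=\Xi(\mu)-\Xi(\nu)$. By \eqref{eq:near} at $t=0$ and \eqref{eq:plant}, w.h.p.\ $\mu$ also satisfies the hypotheses, for some fixed radius. So it suffices to show that the hypotheses determine $\Xi(\nu)$ to within $\eta n/2$.

Take $k$ large, then $q_0$ small, then $\delta'$ small. All errors below are averaged over $v$. As in Lemma~\ref{lem:crit}, the conditional laws of $\nu$ and $\mu$ on balls of radius $R+k$ are close. For $u\in B_k(v)$ we have $\cF_v^{R+k}\subseteq\cF_u^R$. By Jensen's inequality, all the means $\mu[\sigma_u\mid\cF_v^{R+k}]$ are small under $\nu$. Given $\cF_v^{R+k}$, the law on $B_k(v)$ is an Ising law on that tree, and its fields are continuous functions of its means. Hence the marginal of $\nu$ on $B_k(v)$ is close to the zero-field law on that tree. This determines the energy term.

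Let $I_t$ contain each vertex independently with probability $t$. The chain rule gives
\[
\mathsf S(\nu)=\int_0^1\sum\nolimits_v\E\,\mathsf S(\sigma_v\mid\sigma_{I_t\setminus v})\,dt .
\]
Each term increases if we condition only on the part of $I_t$ in $B_k(v)$. It decreases if we also condition on $\cF_v^k$. Both bounds are close to their values under the zero-field law on $B_k(v)$. These two values differ by $o_k(1)$, by Lemma~\ref{lem:nonrec}.
\end{proof}

Let $\nu_t^x$ be the law of the continuous-time dynamics from $x$, with rate one at each vertex. It suffices to bound $\KL(\nu_t^x)$ for some $t\le T$. Indeed, $\nu_t^x$ is a Poisson mixture of the laws $P^k(x,\cdot)$. Conditioning on $k$ increases the relative entropy by $O(\log n)$ on average, and $\KL(P^k(x,\cdot))$ is non-increasing in $k$. We have
\begin{equation}\label{eq:diss}
\int_0^T\cD(\nu_t^x)\,dt\le\KL(\delta_x)\le Cn .
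\end{equation}

\subsection*{The worst start}
By \eqref{eq:diss}, some $t\le T$ has $\cD(\nu^x_t)\le Cn/T$. For large $T$, Lemma~\ref{lem:crit} gives a bounded $R$ for which $\nu_t^x\|\Gamma(g^R)\|_1/n$ is as small as we wish. Under (U), so is $\nu_t^x|g^R|^2/n$. Now apply Lemma~\ref{lem:free}.

\subsection*{A typical start}
Let $x$ be uniform. Choose $t\le T$ with $\E_x\cD(\nu_t^x)\le Cn/T$, and let $\nu=\E_x\nu_t^x$. Given $\delta>0$, for large $T$ convexity and Lemma~\ref{lem:crit} give a bounded $R$ with $\nu\|\Gamma(g^R)\|_1\le\delta n$. We show that, for every small $q>0$, we have $\nu|g^R|^2\le2qn$ once $\delta$ is small. Markov's inequality over $x$ and Lemma~\ref{lem:free} then finish the proof.

The configuration at time $t$ is a function of independent vertex labels: the initial spin, the clock and the update variables. A given path with $k$ vertices is updated in order with probability at most $T^k/k!$. So we may compute each spin from the dynamics in a ball of large fixed radius, making an arbitrarily small fraction of errors. Let $g$ be $g^R$ evaluated at this local configuration. Then $\E\|\Gamma(g)\|_1\le2\delta n$, and $\E g=0$ by spin symmetry. Suppose, for a contradiction, that $\E|g|^2>qn$.

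Reveal the labels one at a time. The expected total conditional variance of $g$ falls from $\E|g|^2$ to $0$ in steps of size $o(n)$. Fix a set of revealed labels for which it equals $qn+o(n)$. Let $m$ be the conditional mean of $g$. Let $m',m''$ be conditionally independent copies of $g$, and put $z=m'-m''$. All these vectors are local, so Chebyshev's inequality gives, w.h.p.,
\[
|m'-m|^2,\ |m''-m|^2=qn+o(n),\qquad|z|^2=2qn+o(n).
\]

Apply Lemma~\ref{lem:comp} with $\alpha=1/10$ and $X=\{v:\max(|m_v'-m_v|,|m_v''-m_v|)>\tau\}$. Here $\tau$ is a small constant. For small $q$, w.h.p.\ $|X|\le D^{-A}n$.

The bounded vector $z'=\chi S_m^{-1}z$ changes sign when $m'$ and $m''$ are exchanged. So it has conditional mean zero. Apart from an arbitrarily small fraction of its coordinates, it has a dependency graph of bounded degree. Hence the projection of $\hat z'$ on any subspace of dimension $o(n)$ determined by $m$ has squared norm $o(n)$, w.h.p. Lemma~\ref{lem:few} gives $Q_m(z')\ge\frac12\|z'\|_*^2-o(n)$.

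Let $m^s=m''+sz$ for $s\in[0,1]$. On the support of $\chi$ we have $S_{m^s}=(1+O(\tau))S_m$. So \eqref{eq:comp}, applied to $m^s$ and $m$, gives $Q_{m^s}(S_{m^s}^{-1}z)\ge\frac14\|z\|_*^2-o(n)$. Integrating with \eqref{eq:jac},
\[
\tfrac14\|z\|_*^2-o(n)\le\langle\Gamma(m')-\Gamma(m''),z\rangle\le2\|\Gamma(m')\|_1+2\|\Gamma(m'')\|_1 .
\]
The right side has mean at most $8\delta n$. For small $\delta$, this contradicts $|z|^2=2qn+o(n)$, by \eqref{eq:norms}. \qed

\section{Large Degree - Proof of Theorem~\ref{thm:large}}\label{sec:large}

Let $b=\beta\sqrt d\le1-\varepsilon$, so that degree-free constants depend only on $\varepsilon$. Write $q(m)=|m|^2/n$. Taylor expansion in $J=J_{uv}$, for $|J|\le1$, gives
\begin{equation}\label{eq:taylor}
\psi_{v\to u}=Jm_v-J^2m_u(1-m_v^2)+O(|J|^3).
\end{equation}
The remainder vanishes at $m=0$, and its gradient is also $O(|J|^3)$.

\subsection{The SK model}
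Let $\mathsf W$ be a GOE matrix with off-diagonal variance $1/n$. For a matrix $A$, put
\[
\Phi_A(m)=\tfrac1n\big|m-\tanh\big(Am-b^2(1-q(m))m\big)\big|^2 .
\]
The next proof is a smoothed form of the first-moment count of TAP solutions \cite{BM,FMM}.

\begin{lemma}\label{lem:sk}
For $q_0>0$ there is $\delta=\delta(\varepsilon,q_0)>0$ such that w.h.p.\ $\Phi_{b\mathsf W}(m)\ge\delta$ for all $m\in[-1,1]^n$ with $q(m)\ge q_0$.
\end{lemma}

\begin{proof}
W.h.p.\ $\|\mathsf W\|\le2+o(1)$. By compactness we may fix $b$. For $y\in\mathbb R^n$, let $q_y=q(\tanh y)$ and $a_y=\langle y,\tanh y\rangle/|\tanh y|^2\ge1$. For a fixed pair $(q,a)$, put $v=1-q$ and
\[
\mathcal R(y)=y-b\mathsf W\tanh y+b^2v\tanh y .
\]
If $\Phi_{b\mathsf W}(m)$ is small, the argument $y_0$ of its $\tanh$ has $|y_0|\le4\sqrt n$, and $|\mathcal R(y_0)|/\sqrt n$ is small for $q=q_{y_0}$. Pairing with $\tanh y_0$ shows that $(q_{y_0},a_{y_0})$ is near the compact set
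\[
q_0\le q\le1,\qquad1\le a\le2b-b^2v .
\]
So it suffices to fix $(q,a)$ in this set, and to exclude vectors $y_0$ with parameters within $\delta'$ of $(q,a)$ and $|\mathcal R(y_0)|\le\delta'\sqrt n$.

Let $\varphi_s$ be the density of $N(0,s^2I)$, and let
\[
\mathcal Z=\int\varphi_s(\mathcal R(y))\,1\big\{|y|\le5\sqrt n,\ |q_y-q|\le\tau,\ |a_y-a|\le\tau\big\}\,dy .
\]
Below, $o(1)$ refers to the limits $n\to\infty$, $\delta'\to0$, $s\to0$, $\tau\to0$, in this order.

\emph{Upper bound.} Put $u=(a-b^2v)/2$, so that $(1-b^2)/2\le u\le b-b^2v$. The vector $b\mathsf W\tanh y$ is Gaussian, with variance $2b^2q_y$ along $\tanh y$ and $b^2q_y$ in the orthogonal directions. Hence, on the domain of integration,
\[
\E\varphi_s(\mathcal R(y))\le(2\pi b^2q)^{-n/2}\exp\Big(-\frac{|y-u\tanh y|^2}{2b^2q}-\frac{n(u+b^2v)^2}{2b^2}+o(1)n\Big).
\]
The map $y\mapsto y-u\tanh y$ is injective, with Jacobian at least $(1-u)^{(1-q_y)n}$. Change variables, and use $-\log(1-u)\le u+u^2/(2(1-u))$ and $1-u-b^2v\ge1-b$. We get
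\begin{equation}\label{eq:kr}
\frac1n\log\E\mathcal Z\le-\frac{(u+b^2v)^2}{2b^2}-v\log(1-u)+o(1)\le-\frac{b^2v^2}2-\frac{(1-b)u^2}2+o(1).
\end{equation}

\emph{Lower bound.} Suppose that $y_0$ exists. Let $B=\diag(1-\tanh^2y_0)$, $M=\nabla\mathcal R(y_0)=I-b\mathsf WB+b^2vB$ and $N=(M^TM+\tau I)^{-1/2}$. Substitute $y=y_0+sNz$, and let $z$ be standard Gaussian. The Taylor remainder of $\mathcal R$ has mean square $O(s^4n/\tau^2)$, and $\|MN\|\le1$. So with probability at least $1/2$ over $z$, the point $y$ is in the domain and $|\mathcal R(y)|^2\le s^2(|z|^2+o(1)n)$. Thus $\mathcal Z\ge e^{-o(1)n}\det N$.

For fixed $B$, the quantity $\frac1n\log\det N$ has Gaussian concentration at speed $n^2$. By a net of size $e^{O(n)}$, we may treat $B$ as deterministic. By asymptotic freeness \cite{Voi}, we may then replace $\mathsf W$ by a semicircular element free from $B$, where $\mathrm{tr}\,B=v$.

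In the Fock representation \cite{Shl}, this element is $l+l^*$, where $l$ is an isometry and $l^*Bl=v$. The trace is the vacuum state. It vanishes on every word in $B,l,l^*$ that contains $l$ or $l^*$ and has all its $l$'s before all its $l^*$'s. For $0\le t\le b$,
\[
M_t:=1-t(l+l^*)B+t^2vB=(1-tl^*B)(1-tlB).
\]
So $\|M_t^{-1}\|\le(1-b)^{-2}$. The Neumann series gives $\mathrm{tr}\,M_t^{-1}=1$ and $\mathrm{tr}\,M_t^{-1}B=v$. Since $t\,\frac d{dt}M_t=M_t-1+t^2vB$, we get $\frac d{dt}\mathrm{tr}\log|M_t|=tv^2$. Therefore $\frac1n\log\mathcal Z\ge-b^2v^2/2-o(1)$. By \eqref{eq:kr} and Markov's inequality, this has vanishing probability.
\end{proof}

\subsection{Proof of part (a)}
Let $\|\Gamma(m)\|_1\le\delta n$. We improve the bound on $q(m)$ in three steps.

\emph{Step 1: for any $q_1>0$, we have $q(m)\le q_1$ if $d$ is large and $\delta$ is small.} Bernstein's inequality and a union bound over pairs of vertex sets show that w.h.p.\ the matrix $(J_{uv}^2-b^2/n)$ has cut norm $O(n/\sqrt d)$. Also $\sum_e|J_e|^3=O(n/\sqrt d)$. By \eqref{eq:taylor}, $\Phi_J(m)\le2\delta+O(d^{-1/2})$.

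Round the coordinates of $m$ independently and without bias to a grid of mesh $\tau$. This changes $Jm$ by $O(\tau^2n)$ in mean square. So if $q(m)>q_1$, some grid point $m'$ has $q(m')\ge q_1/2$ and $\Phi_J(m')=O(\delta+\tau^2+d^{-1/2})$.

Let $F(A)$ be the minimum of $\Phi_A$ over the grid points with $q\ge q_1/2$. We compare $J$ with $b\mathsf W$, in the spirit of \cite{DMS}. Up to $\log(3/\tau)/L$, the function $F$ equals $-\frac1{Ln}\log\sum_{m'}e^{-Ln\Phi_A(m')}$. The first three derivatives of this expression in any entry are $O_L(1/n)$. The off-diagonal entries of $J$ and $b\mathsf W$ have the same first two moments, and the diagonal is negligible. Replacing entries one at a time gives
\[
|\E F(J)-\E F(b\mathsf W)|\le2\log(3/\tau)/L+O_L(d^{-1/2})+o(1).
\]
By the Efron--Stein inequality, $\Var F(J)=O(1/n)$. Take $\tau$ small, then $L$ large, then $d$ large. Lemma~\ref{lem:sk} now excludes $m'$.

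\emph{Step 2: for every $A$ there is a degree-free $C$ with $q(m)\le C(d^{-A}+\delta)$ for large $d$.} By (G5c), choose a degree-free $K$ with $|V\setminus V_K|\le d^{-4A}n$. The edges that meet $V\setminus V_K$ have $\sum J_e^2\le d^{-A}n$, by Cauchy--Schwarz. The edges with $|J_e|>d^{-1/4}$ have $\sum e^{O(|J_e|)}\le d^{-A}n$. Let $\sum'$ run over the remaining edges. By \eqref{eq:taylor} and $m_v\atanh m_v\ge m_v^2$,
\[
\delta n\ge\langle m,\Gamma(m)\rangle\ge Q_0(m)-2\sum\nolimits'J_{uv}^2m_u^2m_v^2-O(Kd^{-1/4})|m|^2-O(d^{-A}n).
\]
By Theorem~\ref{thm:pos}, $Q_0(m)\ge\frac\zeta{16K}(|m|^2-d^{-A}n)$.

Fix a small $\tau>0$. For a fixed set $U$, we have $\E\exp(\frac d4\sum_{e\subset U}J_e^2)\le\exp(d|U|^2/4n)$. By a union bound, for large $d$, w.h.p.\ every $U$ with $d^{-A}\le|U|/n\le\tau^4/2$ has $\sum_{e\subset U}J_e^2\le\tau^4|U|$. Use Step~1 with $q_1=\tau^6/4$, and let $U=\{|m_v|>\tau\}$, enlarged to size $d^{-A}n$ if necessary. Then
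\[
\sum\nolimits'J_{uv}^2m_u^2m_v^2\le\tau^2K|m|^2+\tau^4|U|\le\tau^2(K+1)|m|^2+d^{-A}n .
\]
Taking $\tau$ small in terms of $K$ and $\zeta$ completes this step.

\emph{Step 3.} Let $A_1$ be the constant of Lemma~\ref{lem:comp} for $\alpha=1/8$, and use Step~2 with $A=7A_1$. For large $d$ and small $\delta$, we get $\|m\|_1\le D^{-3A_1}n$. So $\lambda\ge1/8$ on the segment from $0$ to $m$. By \eqref{eq:mono}, $\|m\|_*^2\le16\delta n$. Now \eqref{eq:norms} gives (U). \qed

\subsection{Proof of part (b)}
Let $X$ be the set of vertices $v$ with $\max_{e\ni v}|\gamma_e|>d^{1/4}$ or $\sum_{e\ni v}\gamma_e^2>(1+\varepsilon)d$. For every $A$ and large $d$, w.h.p.\ $|X|\le D^{-A}n$.

By Theorem~\ref{thm:pos} at inverse temperature $(1-\varepsilon)/\sqrt d$, the corresponding form $Q_0$ is non-negative. For $z$ vanishing on $X$ and large $d$, this gives
\[
\langle z,Jz\rangle\le\tfrac{2b}{1-\varepsilon}|z|^2\le(1-\varepsilon)|z|^2 .
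\]
By \eqref{eq:jac} and \eqref{eq:taylor}, $r_e/(1-r_e^2)=\sqrt{(1-m_u^2)(1-m_v^2)}\,(J_e+2J_e^2m_um_v+O(|J_e|^3))$. So for every $m$, and every $x$ vanishing on $X$,
\[
Q_m(x)\ge|x|^2-(1-\varepsilon)|S_mx|^2-2b^2(1+\varepsilon)\sum\nolimits_vm_v^2x_v^2-O(d^{-1/4})|x|^2\ge\tfrac\varepsilon2|x|^2 .
\]
Lemma~\ref{lem:comp} with $m'=m$ gives $\lambda(m)\ge\varepsilon/4$ for all $m$. Thus every state is tame, with $\delta=1$. By Proposition~\ref{prop:boot} every state is good, and so $\Lambda\le L$ for all fields and pinnings.

This implies \eqref{eq:ei} for every state, by an argument of \cite{AJKPV}. The least relative entropy of a measure with given means $m'$ on the free vertices of $\cV$ is a convex function of $m'$. Its Hessian is the inverse covariance matrix of a tilt, and so it is at least $L^{-1}\diag(1/(1-m_v'^2))$. That is $L^{-1}$ times the Hessian of the left side of \eqref{eq:ei}. Both functions vanish, with their gradients, at $m'=m(\pi)$.

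We conclude as in the proof of Theorem~\ref{thm:ent}, now without an exceptional event. \qed

\section{Tail Bounds - Proof of Proposition~\ref{prop:graph}}\label{sec:tail}

Properties (G1) and (G2) are standard. The expected sum over cycles in (G1) is at most $\sum_k\kappa^k$. For (G3), given a path with $k$ vertices, $\E\exp(t\sum\ell_v)\le e^{C(t)k}$ for every $t$. Take $t=2/\xi$ and use a union bound.

For the rest we use two counting facts. Let $F$ be a connected graph with at most one cycle, $L$ leaves and $O(\log^2n)$ vertices, and let $u\in F$.
\begin{itemize}
\item At most $2L+2$ paths in $F$ of any given length start at $u$.
\item Given $F\subseteq G$, the expected number of paths from $u$, of length at most $R_*$, that use a new edge and then meet $F$ again is at most $n^{-1/2}$. Indeed, each return costs a factor $(\log n)^{O(1)}/n$, while $d^{R_*}\le n^{1/20}$.
\end{itemize}

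\begin{lemma}\label{lem:tail}
For $A\ge1$ there are degree-free $K_1$ and $\varrho<1$ with the following property. Let $F\ni u$ be as above, with at most three leaves, and let $R\le R_*$. Given $F\subseteq G$, with probability at least $1-D^{-A(R+1)}$, every subgraph of $G$ that contains $F$ and has at most one cycle satisfies $Z_R(u)\le K_1\varrho^R$.
\end{lemma}

\begin{proof}
Let $k=A_1\log D$, and define $\varrho$ by $\varrho^k=D^{-(2A+5)}$. For a large degree-free $A_1$, we have $\varrho\ge1/2$ and $\max(\bar\kappa,\|\omega\|_k)\le\varrho^3$. For large $d$, this follows from $\omega\le1$ and $\|\omega\|_j\le Cj/d$. For bounded $d$, it follows by dominated convergence. The same moment bound shows that $\|\omega\|_k\log D$ is at most a degree-free constant.

Put $x=K_1\varrho^R$, $p=\lceil2A(R+1)\log D\rceil$ and $y=x/(100p(R+1))$. Call a path from $u$ \emph{light} if, for each $j\ge1$, its first $j$ edges have $\prod\omega_e\le y\bar\kappa^{j-R}$. By Markov's inequality, a given initial segment violates this with probability at most
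\[
\big(\|\omega\|_k\,\varrho^{3(R-1)}/y\big)^k\le\varrho^{(R+1)k},
\]
once $K_1$ is large. The expected number of segments is at most $D^{5(R+1)}$. So all paths are light, except with probability $D^{-2A(R+1)}$.

Next, sum the products of the weights over $p$-tuples of light paths of length $R$ whose union with $F$ has at most one cycle. Add the paths one at a time. A new path follows the existing union for some $j$ steps and then leaves it. Its expected contribution is at most
\[
\bar\kappa^R+(2p+8)Ry+n^{-1/2}\le x/e .
\]
So the sum has expectation at most $(x/e)^p$. It exceeds $x^p$ with probability at most $e^{-p}\le D^{-2A(R+1)}$.
\end{proof}

For (G4), we may assume that $R=\lceil\xi\log n\rceil\le R_*/2$. Apply the lemma with $F=\{u\}$ and large $A$ to all radii in $[R-1,2R]$. Then use $Z_{R+R'}(u)\le Z_R(u)\max_vZ_{R'}(v)$.

For (G5), condition on a path or cycle $F$ with $k\le R_*/10$ vertices. For $v\in F$, let $\mathcal B(v,0)$ be the event that $\deg v>Kd$ or $\sum_{e\ni v}J_e^2>K$. For $1\le R\le R_*/10$, let $\mathcal B(v,R)$ be the event that some subgraph containing $F$, with at most one cycle, has a vertex $u\in B_R(v)$ with $(R+1)^2Z_R(u)>K$. Given (G1) and (G4), one of these events occurs whenever $M_v>K$.

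Let $A'$ be large. For a large degree-free $K$, we have $\Pr[\mathcal B(v,R)]\le D^{-A'(R+1)}$. For $R=0$ this is Chernoff's bound. For $R\ge1$, add a path from $v$ to $u$ to $F$, apply Lemma~\ref{lem:tail}, and sum over such paths.

The event $\mathcal B(v,R)$ is increasing in the edges and the $|J_e|$, and it is witnessed inside $B_{2R+1}(v)$. Suppose that $x$ vertices of $F$ lie outside $V_K$. Select disjoint balls $B_{2R_i+1}(v_i)$ greedily, in order of decreasing radius. The balls of twice these radii cover all $x$ vertices. By (G1), each of them meets $F$ in at most $16(R_i+1)$ vertices. So $\sum_i(R_i+1)\ge x/16$, and the events $\mathcal B(v_i,R_i)$ occur disjointly. By the van den Berg--Kesten inequality, this has probability at most
\[
D^{-A'x/32}\Big(1+\sum\nolimits_RD^{-A'(R+1)/2}\Big)^k\le2^kD^{-A'x/32}.
\]

The expected numbers of paths and of cycles with $k$ vertices are at most $nd^k$ and $d^k$. For large $A'$, this gives (a) and (b), and it gives (c) in expectation with room to spare. Radii above a large constant affect an arbitrarily small expected fraction of the paths in (c). The remaining count is a local statistic, and so it concentrates. Hence (c) holds w.h.p. \qed

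\end{document}
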